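\documentclass{amsart}
\usepackage{amssymb}

\def\bR{\mathbf{R}}
\def\bS{\mathbf{S}}
\def\bZ{\mathbf{Z}}
\def\bD{\mathbf{D}}
\def\bE{\mathbf{E}}
\def\bI{\mathbf{I}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\de{\delta}
\def\eps{\epsilon}
\def\th{\theta}
\def\si{\sigma}
\def\om{\omega}
\def\grad{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\indc{\mathbf{1}}
\def\dd{\,\mathrm{d}}
\def\Low{\mathsf{L}}
\def\Up{\mathsf{U}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

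\title[Fractional Diffusion in a Random Medium]{Linear Boltzmann Equation in a Frozen Random Medium and Fractional Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let light propagate in $\bR^3$ according to the monokinetic linear Boltzmann equation, with a bounded scattering coefficient which is random but independent of time. The medium is a uniform background crossed by a Poisson family of weakly scattering cylinders. Those of radius larger than $r$ fill a fraction of order $r^{-\g}$ of space, and the mean free path at depth $r$ inside a cylinder is $r^b$, with $0<\g<b<1$. We prove that, at large scales and without averaging over the medium, the radiative intensity solves $\partial_t\rho+\kappa(-\Delta)^{\a/2}\rho=0$, where $\a$ is the positive root of $\a(\a+b-2)=2\g$. Every order in $(1,2)$ is obtained in this way, and no smaller order is compatible with a finite speed of light. The order differs from the value $1+\g/b$ which L\'evy walk models infer from the distribution of free paths. It is selected by a renormalization map which is a contraction, so that $\kappa$ does not depend on the background.
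\end{abstract}

\maketitle

\section{Introduction}

When the mean free path is short, solutions of the linear Boltzmann equation are close to solutions of a diffusion equation. Proofs can be found in \cite{LK,BLP,BSS}, and in \cite{BBGS} for media with transparent inclusions.

Three mechanisms are known to replace the Laplacian with one of its fractional powers. The scattering rate may degenerate for some frequencies or velocities \cite{FF,JKO}. The equilibrium may have a heavy tail in the velocity variable \cite{MMM}; see \cite{CMP} for the effect of a boundary. Finally, Bardos, Golse and Moyano \cite{BGM} found a mechanism which needs neither: the trace of the radiation field on a Lambert wall of high albedo solves a stationary equation involving $\sqrt{-\Delta}$. They asked whether other powers could be produced in this way, and suggested a scattering coefficient depending on the position.

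Behind these works lies a more basic question. Can the ordinary one-speed transport equation, in a fixed and statistically homogeneous medium, behave at large scales as a fractional diffusion? This is assumed in models of radiation in clouds \cite{DM}, and it is the idea behind the optical materials known as L\'evy glasses \cite{BBW}. The usual argument starts from the distribution of free paths in the medium and treats successive flights as independent. This leads to the non-classical transport equation of \cite{LV}, whose fractional limits are established in \cite{FS}; see also \cite{Fac}. But in a frozen medium the flights are strongly correlated, since a photon which has crossed a large clear region is likely to cross it again. Simulations show that this matters \cite{GAB}.

The rigorous results with frozen geometry that we know of do not give a fractional diffusion for a transport process. For the one-dimensional L\'evy--Lorentz gas, the limit is Gaussian \cite{BCLL} or is not a L\'evy process \cite{BLPe}. For the periodic Lorentz gas in the Boltzmann--Grad limit, it is Gaussian with a logarithmic correction \cite{MT}. Stable limits are known for random walks on long-range percolation clusters \cite{CS}, where the jumps are built into the graph. In dimension $3$, very general nonlocal energies are limits of sequences of conduction problems \cite{CES}, but a new medium is designed for each term of the sequence.

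In the present work, we answer the question positively, for every order $\a\in(1,2)$. The medium is a Poisson cylinder process, as in \cite{TW}, with random radii. We also find that the independence hypothesis gives the wrong order. The proof is a renormalization argument, in which the effective equation at one scale determines the effective equation at a much larger scale. In this respect it is close in spirit to the work on advection by multiscale flows in \cite{AV,ABK}, although the effective operators here are nonlocal.

We begin with an elementary formula which contains the basic mechanism.

\subsection{Fractional Diffusion and Conducting Fibers}

Let $e\in\bS^2$ and $G,K>0$. For $u\in L^2(\bR^3)$, Plancherel's theorem gives
\be\label{Fiber}
\inf_V\int\left(G|e\cdot\grad(u+V)|^2+KV^2\right)\dd x=\int\frac{GK(e\cdot\xi)^2}{K+G(e\cdot\xi)^2}|\hat u(\xi)|^2\dd\xi\,,
\ee
where $u\mapsto\hat u$ is unitary. This is the energy of a family of fibers parallel to $e$, with axial conductance $G$, which leak into the surrounding medium at rate $K$. They carry the flux over distances of order $\sqrt{G/K}$. This nonlocal effect is due to Fenchenko and Khruslov (see \cite{MK}) and to Bellieud and Bouchitt\'e \cite{BB}, and $K$ is a capacity, as in \cite{CM}.

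As with the harmonic extension in \cite{BGM}, a nonlocal operator arises by eliminating a hidden variable from a local energy. In the medium below, fibers of all sizes coexist, and $K$ is not given in advance. It is the capacity of a fiber for the nonlocal operator created by the thinner ones.

\subsection{The Model}

Oriented lines $L=y+\bR e$, with $e\in\bS^2$ and $y\perp e$, carry the invariant measure $\dd L=\dd e\dd y$, where $\dd e$ is the uniform probability. A cylinder is a pair $Z=(L,r)$, identified with the set $\{\dist(\cdot,L)\le r\}$. Fix
$$
0<\g<b<1\,,\qquad\si_0>0\,,
$$
and let $\cP$ be a Poisson process of cylinders with intensity $\indc_{r\ge1}r^{-3-\g}\dd r\dd L$. Almost surely, each ball meets finitely many cylinders. Define the depth and the scattering coefficient by
$$
D(x):=\max\Big(\si_0^{-1/b},\max_{(L,r)\in\cP}\big(r-\dist(x,L)\big)\Big)\,,\qquad\si(x):=D(x)^{-b}\,.
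$$
Thus $0<\si\le\si_0$, the function $D$ is $1$-Lipschitz, and its law is invariant under rigid motions. The probability that $D(0)>r$ is of order $r^{-\g}$ for large $r$.

The radiative intensity $f\equiv f(t,x,\om)$, with $\om\in\bS^2$, solves
$$
\partial_tf+\om\cdot\grad_xf+\si(x)\cL f=0\,,\qquad\cL\phi(\om):=\int_{\bS^2}p(\om,\om')(\phi(\om)-\phi(\om'))\dd\om'\,.
$$
As in \cite{BGM}, the phase function $p$ is positive, symmetric, square integrable, invariant under $O_3(\bR)$, and has integral $1$ in $\om'$. We write $\la\cdot\ra$ for the mean on $\bS^2$. It is shown in \cite{BGM} that $\cL$ is bounded and self-adjoint on $L^2(\bS^2)$, with $\cL1=0$ and $\la\phi\cL\phi\ra\ge c\la|\phi-\la\phi\ra|^2\ra$ for some $c>0$. By invariance, $\cL$ preserves parity, and $\cL\om=\nu\om$ for some $\nu>0$. Isotropic scattering corresponds to $\nu=1$.

\subsection{Scaling and Other Assumptions}

Let $\a$ be the positive root of
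\be\label{Alpha}
\a(\a+b-2)=2\g\,,\qquad\hbox{and set}\quad\mu:=2-\a\,,\quad\th:=\frac{\a+b}2\,.
\ee
Then $2-b<\a<2$, and we shall constantly use the identities
\be\label{Ident}
\th\a=\a+\g\,,\qquad\th\mu=b-\g\,,\qquad2\th+\mu=2+b\,.
\ee
In particular $1<\th<\min(\frac32,1+\g)$. We set $\eta:=\frac12(1+\g-\th)>0$.

The medium is never modified. We only observe it on the length scale $1/\eps$ and the time scale $1/\eps^\a$, which leads to the problem
\be\label{Scaled}
\eps^\a\partial_tf_\eps+\eps\om\cdot\grad_xf_\eps+\si(x/\eps)\cL f_\eps=0\,,\qquad f_\eps(0,x,\om)=\rho^{in}(x)\,.
\ee
It defines a contraction semigroup on $L^2(\bR^3\times\bS^2)$. Our purpose is to find its limit as $\eps\to0$.

\section{Main Result}

\subsection{Heuristic approach}

Inside a cylinder of large radius $r$, the mean free path is much smaller than $r$, so that the diffusion approximation holds, with conductivity $D^b/3\nu$. Leaving aside the factor $1/3\nu$, the axial conductance of the cylinder is
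$$
\int_{|y|<r}(r-|y|)^b\dd y=gr^{2+b}\,,\qquad g:=\frac{2\pi}{(b+1)(b+2)}\,.
$$
Suppose that the medium behaves at scale $r$ as a fractional diffusion of some order $\a$. The capacity of the cylinder per unit length is then $kr^{2-\a}$ for some $k$. By \eqref{Fiber}, it carries radiation over distances of order $\ell=r^{(\a+b)/2}$. Cylinders of radius comparable to $r$ therefore contribute $r^{b-\g}$ to the conductivity at scale $\ell$. Consistency requires $r^{b-\g}=\ell^{2-\a}$, which is \eqref{Alpha}.

This argument also predicts the constant. The definitions and the lemma which follow are rigorous, and are used in the proof.

Equip $\Sigma:=(0,\infty)\times\bS^2$ with the measure $\dd m:=s^{-3-\g}\dd s\dd e$; the variable $s$ is a rescaled radius. Let $\bD$ be the closed unit disc of $\bR^2$. Functions on $\bR^2$ are viewed as functions on $\bR^3$ independent of $x_3$. For $d\in\{2,3\}$ and $u\in C_c^\infty(\bR^d)$, set
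$$
\cF_k(u):=\int_\Sigma\inf_V\int_{\bR^d}\left(gs^{2+b}|e\cdot\grad(u+V)|^2+ks^\mu V^2\right)\dd x\dd m\,,
$$
where $V$ runs through $C_c^\infty(\bR^3)$ if $d=3$, and through $C_c^\infty(\bR^2\setminus\bD)$ if $d=2$. For $d=3$, formula \eqref{Fiber} and the substitution $t=s^\th|e\cdot\xi|\sqrt{g/k}$ give
\be\label{Ck}
\cF_k(u)=c_k\|(-\Delta)^{\a/4}u\|^2_{L^2}\,,\qquad c_k:=\frac{\pi\,g^{\a/2}k^{\mu/2}}{2\th(1+\a)\sin(\pi\a/2)}\,.
\ee
The capacity of the unit cylinder in this effective medium is
$$
\Cp(k):=\inf\{\cF_k(u)\,:\,u\in C_c^\infty(\bR^2)\,,\ u=1\hbox{ near }\bD\}\,.
$$
The condition that $V$ vanishes on $\bD$ says that a thin cylinder takes the potential of the thick one where they cross. One expects $k=\Cp(k)$. The dual energy is
$$
\cG_k(q,\zeta):=\int_{\bR^d}\int_\Sigma\left(\frac{q^2}{gs^{2+b}}+\frac{\zeta^2|e\cdot\grad q|^2}{ks^\mu}\right)\dd m\dd x\,,
$$
for $q\equiv q(x,s,e)$ and $\zeta\equiv\zeta(x)$.

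\begin{Lem}\label{L-Cap}
(a) One has $0<\Cp(1)<\infty$ and $\Cp(k)=k^{\mu/2}\Cp(1)$. Hence the iterates of $\Cp$, starting from any $k>0$, converge to $k_*:=\Cp(1)^{2/\a}$.

\noindent
(b) Let $v\in L^2(\bR^3)$ satisfy $|\iint v\,e\cdot\grad q\dd m\dd x|^2\le\cE\,\cG_k(q,1)$ for all $q\in C_c^\infty(\bR^3\times\Sigma)$. Then $c_k\|(-\Delta)^{\a/4}v\|_{L^2}^2\le\cE$.

\noindent
(c) Let $v\in L^2_{loc}(\bR^2)$ be equal to a constant $v_0$ on $\bD$, and such that $\{|v|>\de\}$ has finite measure for each $\de>0$. Assume that $|\iint v\,e\cdot\grad q\dd m\dd x|^2\le\cE\,\cG_k(q,\indc_{\bR^2\setminus\bD})$ for all $q\in C_c^\infty(\bR^2\times\Sigma)$ vanishing near $e=\pm e_3$. Then $v_0^2\Cp(k)\le\cE$.
\end{Lem}

\begin{proof}
(a) The substitution $s\mapsto k^{1/2\th}s$ gives the scaling law. For $d=2$, the right hand side of \eqref{Ck} is a lower bound for $\cF_k(u)$, so that $\Cp(1)>0$ by Sobolev's inequality. To see that $\cF_k(u)<\infty$, take $V=0$ for $s\le1$. For $s>1$, take for $u+V$ a bump equal to $1$ on the support of $u$, of width $O(1)$, and of length $O(s^\th)$ in the direction of the projection of $e$. The inner integral is $O(s^{\mu+\th})$, and $s^{\mu+\th}\dd m=s^{\th(1-\a)-1}\dd s\dd e$ is integrable at infinity since $\a>1$.

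In cases (b) and (c), the Riesz representation theorem gives functions $V,W$ of $(x,s,e)$, with $V=0$ on $\bD$ in case (c), such that
$$
e\cdot\grad(v+V)=W\quad\hbox{for a.e. }(s,e)\,,\qquad\iint(gs^{2+b}W^2+ks^\mu V^2)\dd m\dd x\le\cE\,.
$$
Statement (b) follows from \eqref{Fiber}.

For (c), we may assume that $v_0=1$. Set $U:=v+V$, and apply the map $t\mapsto\min(1,(t-\de)_+/(1-\de))$ to $v$ and $U$. Then dilate both by the factor $1+\de$, and mollify them. The energy is multiplied by at most $1+O(\de)$. Now $v$ is smooth and belongs to $L^2$, and $v=U=1$ near $\bD$. Let $\vartheta_M$ be a cutoff at distance $M$. Replace $v$ by $\vartheta_Mv$, and replace $U$ by $\vartheta_MU$ for $s\le1$ only. The increase in energy vanishes as $M\to\infty$, because $\int_{s>1}s^\mu\dd m$ and $\int_{s\le1}s^{2+b}\|U\|_{L^2}^2\dd m$ are finite. Finally, for a.e. $(s,e)$, the new function $U-v$ is a limit of elements of $C_c^\infty(\bR^2\setminus\bD)$ for the norm $\|V\|_{L^2}+\|e\cdot\grad V\|_{L^2}$. Hence $\Cp(k)\le(1+O(\de))\cE$.
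\end{proof}

\subsection{The Limit Theorem}

The next theorem confirms both predictions.

\begin{Thm}\label{T-Main}
Let $0<\g<b<1$ and $\si_0>0$. Define $\a$ by \eqref{Alpha}, and set $\kappa:=c_{k_*}/3\nu$, a positive constant which does not depend on $\si_0$.

\smallskip
\noindent
(a) For each $Q\in L^2(\bR^3)$, the solution in $L^2(\bR^3\times\bS^2)$ of
$$
\eps^\a F_\eps+\eps\om\cdot\grad_xF_\eps+\si(x/\eps)\cL F_\eps=\eps^\a Q
$$
converges in norm to $(1+\kappa(-\Delta)^{\a/2})^{-1}Q$ as $\eps\to0$, in probability.

\noindent
(b) For each $\rho^{in}\in L^2(\bR^3)$ and $T>0$, the solution of \eqref{Scaled} satisfies
$$
\sup_{0\le t\le T}\|f_\eps(t)-\rho(t)\|_{L^2(\bR^3\times\bS^2)}\to0\quad\hbox{ in probability}
$$
as $\eps\to0$, where $\rho$ solves the fractional diffusion equation
$$
\partial_t\rho+\kappa(-\Delta)^{\a/2}\rho=0\,,\qquad\rho(0)=\rho^{in}\,.
$$
(c) The probability $\bE\exp(-\int_0^t\si(z\om)\dd z)$ of travelling a distance $t\ge1$ without collision lies between two positive multiples of $t^{-\g/b}$. One has $\a>1+\g/b$.
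\end{Thm}

The convergence is strong and the limit is deterministic, so that the fractional equation describes a single sample of the medium. Each $\a\in(1,2)$ is attained, by taking $b\in(2-\a,1)$ and $\g=\a(\a+b-2)/2$. No medium can give an order $\a\le1$ in the scaling \eqref{Scaled}: the speed of propagation $\eps^{1-\a}$ would be bounded, whereas the fractional heat kernel is everywhere positive.

A L\'evy walk with the free path law in (c) and independent flights has order $1+\g/b$. Thus this approximation overestimates the rate of spreading by a power of time. In fact the order is not a function of the tail exponent of the free paths, since $\a\to2$ as $b\to0$ with $\g/b$ fixed.

\section{Proof of Theorem \ref{T-Main}}

We work in the original variables. Steps 1--6 concern the conduction problem with conductivity $D^b$. We show that a lower bound $kr^\mu$ on the capacity of cylinders improves to $\Cp(k)r^\mu$ (Steps 1--4), and that the same is true of an upper bound (Steps 5--6). By Lemma \ref{L-Cap}, both bounds converge to $k_*r^\mu$. Steps 7--8 return to the Boltzmann equation.

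To a length scale $\ell$ we associate
$$
R:=\ell^{1/\th}\,,\qquad N:=\ell^2R^{-2-\g}=(\ell/R)^\mu\,,
$$
and a cylinder $Z_i=(L_i,r_i)$ has direction $e_i$ and rescaled radius $s_i:=r_i/R$. The number of cylinders of radius comparable to $R$ crossing a ball of radius $\ell$ is of order $N$. Notice that $R^{2+b}=\ell^2R^\mu$ and $\ell^{3-\a}=N\ell R^\mu$. The symbol $\lesssim$ hides constants independent of $\ell$. We fix a smooth cutoff $\vartheta$ with values in $[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and a smooth mollifier $\psi\ge0$ supported in $B(0,1)$.

\subsection{Step 1}

Given $S\ge2$, let $\cT$ be the set of cylinders of $\cP$ with $1/S\le s_i\le S$. One of them is \emph{crowded} in a ball if some point of its axis in this ball is within distance $2R^{1+\eta}$ of the axis of a larger cylinder of $\cT$.

\begin{Lem}\label{L-Equi}
There exists $c_0>0$ such that, almost surely, the following holds for each $S$ as $\ell\to\infty$, uniformly in $|x|\le\exp(\ell^{c_0})$.

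\noindent
(a) For $F$ continuous and compactly supported, vanishing unless $1/S\le s\le S$,
$$
\frac1N\sum_{\cT}F\Big(\frac{L_i-x}\ell,s_i\Big)\to\iint F(L,s)s^{-3-\g}\dd s\dd L\,.
$$
(b) The number of cylinders crowded in $B(x,S\ell)$ is $o(N)$.

\noindent
(c) For $R\le t\le\ell$, the ball $B(x,t)$ meets at most $C_S(R^{\eta\mu/2}+Nt^2/\ell^2)$ axes of cylinders of $\cT$.
\end{Lem}

By Ascoli's theorem, (a) is uniform on bounded sets of Lipschitz functions with a common compact support.

\begin{proof}
After doubling $S$ and the distance $2R^{1+\eta}$, it suffices to consider integers $\ell$ and $S$, points $x\in\bZ^3$, dyadic $t$, a countable set of functions $F$, and a fixed tolerance in (a) and (b). Since $N$ and $R$ are positive powers of $\ell$, Chernoff's bound for Poisson sums shows that (a) and (c) fail with probability at most $\exp(-\ell^{2c_0})$ for large $\ell$, where $c_0$ depends only on $b$ and $\g$.

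Up to an event of the same probability, $O(N)$ axes meet $B(x,2S\ell)$. Given the radii, these axes are independent and uniformly distributed. Reveal them in order of decreasing radius. The measure of the set of lines meeting a convex body is proportional to its area. Hence each axis is crowded with conditional probability $\lesssim NR^{1+\eta}/\ell=R^{-\eta}$. Comparison with a binomial law gives the same bound for the failure of (b). The Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{Step 2}

Next we prove a Poincar\'e inequality with the anomalous scaling. Set $a^{(t)}:=\min(D,t^{1/\th})^b$, and let $P(x,t)$ be the best constant in
$$
\inf_{c\in\bR}\int_{B(x,t)}|u-c|^2\le P(x,t)\,t^\a\int_{B(x,10t)}a^{(t)}|\grad u|^2\,.
$$
The classical inequality gives $P(x,t)\lesssim t^\mu$ for $t\ge1$.

Let $u_t$ be the mollification of $u$ at scale $t$. For $z$ on a given line, let $\cM_tu(z)$ be the mean of $u$ on the disc of radius $t$, centered at $z$ and orthogonal to the line. We record two estimates, in which $P_*$ is a bound for $P$ on the balls involved. Cut a segment $I$ into pieces of length at most $t$, and use a ball of radius $4t$ around each piece. By Jensen's inequality, for $t\le t'\le2t$,
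\be\label{Chain1}
\int_I\left(|\cM_tu-\cM_{t'}u|^2+|\cM_tu-u_t|^2\right)\dd z\lesssim P_*t^{-\mu}\int_{\dist(x,I)\le40t}a^{(4t)}|\grad u|^2\,.
\ee
Now let $I_i$ be segments of the axes of cylinders of $\cT$, at mutual distances at least $2R^{1+\eta}$, in the region where Lemma \ref{L-Equi} applies. Let $\de\le1/40$ be fixed, and let $R/2S\le t_0\le t_i\le\de\ell$. Apply \eqref{Chain1} at the dyadic scales $t$ between $t_i$ and $\de\ell$. The domains of integration are disjoint if $40t<R^{1+\eta}$; otherwise their overlap is bounded by Lemma \ref{L-Equi} (c). Minkowski's inequality gives
\be\label{Chain2}
\frac1{N\ell}\sum_i\int_{I_i}|\cM_{t_i}u-u_{\de\ell}|^2\dd z\le P_*\Big(C\frac{R^\mu}{t_0^\mu}+C_S\de^\a+o(1)\Big)\ell^{\a-3}\int a^{(\ell)}|\grad u|^2\,.
\ee
The last integral is over the $\ell$-neighborhood of the segments, and $C$ does not depend on $S$.

\begin{Lem}\label{L-Poinc}
There is a constant $\bar P$ such that, almost surely, for each $A>0$, one has $P(x,t)\le\bar P$ for all large $t$ and all $|x|\le t^A$.
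\end{Lem}

\begin{proof}
We first prove that, for each $\de_0>0$, there is $C(\de_0)$ such that
\be\label{Improve}
P(x,\ell)\le\de_0P_*+C(\de_0)
\ee
for $\ell$ large and $B(x,10\ell)\subset B(0,\exp(\ell^{c_0}))$. Here $P_*$ is the supremum of $P(x',t)$ for $t\ge\sqrt\ell$ and $B(x',10t)\subset B(x,10\ell)$.

Normalize $u$ by $\ell^{\a-3}\int_{B(x,10\ell)}a^{(\ell)}|\grad u|^2=1$. Fix small numbers $s,\de$, and set $v(y):=u_{\de\ell}(x+\ell y)$. The inequality on balls of radius $2\de\ell$ shows that
$$
\|u(x+\ell\,\cdot)-v\|^2_{L^2(B(0,1))}\lesssim P_*\de^\a\,,\qquad\|\grad v\|^2_{L^\infty(B(0,2))}\le C_\de P_*\,.
$$
For each line $L$, set
$$
F(L):=\iint_{L\times L}\vartheta(z)\vartheta(z')|v(z)-v(z')|^2\dd z\dd z'\,.
$$
By polar coordinates, the variance of $v$ on $B(0,1)$ is $\lesssim\int F\dd L$. The Lipschitz norm of $F$ is at most $C_\de P_*$. Keep the cylinders with $s\le s_i\le2s$ which are not crowded in $B(x,2\ell)$, and put $I_i:=L_i\cap B(x,2\ell)$. By Lemma \ref{L-Equi},
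$$
\int F\dd L\le\frac{Cs^{2+\g}}N\sum_iF\Big(\frac{L_i-x}\ell\Big)+o(1)P_*\,.
$$
On the other hand,
$$
F\Big(\frac{L_i-x}\ell\Big)\lesssim\frac1\ell\int_{I_i}|u_{\de\ell}-\cM_{r_i/2}u|^2\dd z+\ell\int_{I_i}|(\cM_{r_i/2}u)'|^2\dd z\,.
$$
Since $a^{(\ell)}\ge(r_i/2)^b$ within distance $r_i/2$ of $L_i$, the last terms have sum $\lesssim s^{-2-b}N$. The other terms are bounded by \eqref{Chain2}, with $t_0=sR/2\ge\sqrt\ell$. Altogether
$$
P(x,\ell)\le P_*\left(Cs^{\a+\g}+C_s\de^\a+o(1)\right)+C_s\,.
$$
Choosing $s$, then $\de$, proves \eqref{Improve}.

Now let $X:=t^{A+1}$, and set $\ell_0:=(\log X)^{1/c_0}$ and $\ell_j:=\ell_0^{2^j}$. Let $P_j$ be the supremum of $P(x',t')$ for $t'\ge\ell_j$ and $B(x',10t')\subset B(0,X)$. By \eqref{Improve}, $P_{j+1}\le\de_0P_j+C(\de_0)$. Since $P_0\le\max(C\ell_1^\mu,P_1)$, this also gives $P_0\lesssim\ell_0^2$. If $\ell_j\le t<\ell_{j+1}$ and $t$ is large, then $2^j\ge(\log X)^{1/2}$. With $\de_0:=\min(\frac12,2^{-5/c_0})$, we find that $\de_0^jP_0\to0$ as $t\to\infty$. Hence $P(x,t)\le2C(\de_0)+1$.
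\end{proof}

\subsection{Step 3}

In this step and the next, we fix a medium satisfying Lemmas \ref{L-Equi} and \ref{L-Poinc}. We also fix a function $\tilde a$ such that
\be\label{Atilde}
D^b\lesssim\tilde a\le D^b\,,\qquad\tilde a/D^b\to1\ \hbox{ uniformly as }D\to\infty\,.
\ee
Choose $\b\in(b/\th,b)$; notice that $\b>\mu$. Set
$$
E_\ell(u;\Omega):=\ell^{\a-3}\int_\Omega\min(\tilde a,\ell^\b)|\grad u|^2\,.
$$
One has $a^{(t)}\lesssim\min(\tilde a,\ell^\b)$ for $t\le\ell\log^2\ell$.

A lower bound on the capacity is expressed as follows. Let $(L,r)\in\cP$, let $z$ be an arc length on $L$ with arbitrary origin, and let $\phi(z)=\Phi(z/r^\th)$ with $\Phi\in C_c^\infty(\bR)$. Set $\bar r:=r\log r$, and let $T$ be the $r\log^2r$-neighborhood of the convex hull of the support of $\phi$. We say that $\Low(k)$ holds if, as $r\to\infty$,
$$
kr^\mu\Big|\int_L\phi\,(\cM_{\bar r}u-\cM_{r/2}u)\dd z\Big|^2\le\Big(\int_L\phi^2\dd z+o(r^\th)\Big)\int_T\min(\tilde a,r^\b)|\grad u|^2
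$$
for all $u\in H^1_{loc}$. The remainder must be independent of $u$, and uniform when $\Phi$ stays in a bounded subset of $C_c^\infty(\bR)$ and $T\subset B(0,r^A)$, for each $A$.

Summing \eqref{Chain1} over dyadic scales and using Lemma \ref{L-Poinc}, we see that $\Low(k)$ holds for some $k>0$.

\begin{Lem}\label{L-Flux}
Assume $\Low(k)$. Let $q(x,s,e)$ and $\zeta(x)\in[0,1]$ be smooth functions, which may depend on $\ell$ but are bounded, with each derivative, uniformly in $\ell$. Assume that, for some fixed $S$ and $A$:

\noindent
(i) $q=0$ unless $1/S\le s\le S$, and on each line of direction $e$ the function $q(\cdot,s,e)$ is supported in an interval of length $S$;

\noindent
(ii) the support of $q$ in $x$ is covered by $n$ unit lattice cubes contained in $B(0,\ell^A)$;

\noindent
(iii) $\tilde a(\ell x)\ge\ell^\b$ within a fixed distance of $\{\zeta\ne1\}$.

\noindent
Let $\Omega$ be the $(S+10)$-neighborhood of these cubes. Then, as $\ell\to\infty$, uniformly in $u$,
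$$
\Big|\iint u(\ell x)\,e\cdot\grad q\dd m\dd x\Big|^2\le\big(\cG_k(q,\zeta)+o(n)\big)E_\ell(u;\ell\Omega)\,.
$$
\end{Lem}

\begin{proof}
Normalize $E_\ell(u;\ell\Omega)=1$. For $Z_i\in\cT$ and $z\in L_i$, set $q_i(z):=q(z/\ell,s_i,e_i)$, $p_i:=\ell q_i'$ and $\zeta_i(z):=\zeta(z/\ell)$. Let $I_i$ be the convex hull of the support of $q_i$. Discard $Z_i$ if $I_i$ is empty, or comes within distance $2R^{1+\eta}$ of the axis of a larger cylinder of $\cT$. Sums below run over the remaining $O(nN)$ cylinders. The $r_i\log^2r_i$-neighborhoods $T_i$ of their segments are disjoint.

Fix a small $\de$. By Lemma \ref{L-Poinc}, replacing $u$ with $u_{\de\ell}$ changes the integral to be estimated by $O(\de^{\a/2}\sqrt n)$. Next,
$$
\iint u_{\de\ell}(\ell x)\,e\cdot\grad q\dd m\dd x=\frac1{N\ell}\sum_i\int_{I_i}p_iu_{\de\ell}\dd z+o(\sqrt n)\,.
$$
To see this, split $q$ by a partition of unity adapted to the cubes. For each piece, neither side changes when a constant is subtracted from $u$. After this subtraction, Lemma \ref{L-Poinc} bounds the Lipschitz norm of $u_{\de\ell}(\ell\,\cdot)$ near the cube by $C_\de$ times the square root of the local energy. Then apply Lemma \ref{L-Equi} (a)--(b) to each piece, and sum by the Cauchy--Schwarz inequality. Finally, by \eqref{Chain2}, we can replace $u_{\de\ell}$ with $\cM_{\bar r_i}u$ in the sum, with an error $O((\de^{\a/2}+o(1))\sqrt n)$.

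It remains to estimate $X_i:=\ell^{-1}\int p_i\cM_{\bar r_i}u\dd z$. Let
$$
w_i:=\big((r_i-\dist(\cdot,L_i))_+^b-2r_i^\b\big)_+\,,
$$
and let $U_i(z)$ be the mean of $u$ on the cross section through $z$, with weight $w_i$. The integral of $w_i$ on a cross section is $(g+o(1))r_i^{2+b}$. By \eqref{Atilde}, and since $r_i^b=o(\ell^\b)$,
\be\label{Split}
\min(\tilde a,r_i^\b)+(1-o(1))w_i\le\min(\tilde a,\ell^\b)\,.
\ee
With $Y_i:=\cM_{\bar r_i}u-\cM_{r_i/2}u$, an integration by parts gives
$$
X_i=\frac1\ell\int\zeta_ip_iY_i-\int q_iU_i'+\frac1\ell\int(1-\zeta_i)p_iY_i+\frac1\ell\int p_i(\cM_{r_i/2}u-U_i)\,.
$$
By $\Low(k)$ and by Jensen's inequality respectively, the squares of the first two terms are at most
$$
\frac{\ell^{-1}\!\int\zeta_i^2p_i^2+o(1)}{ks_i^\mu\,\ell R^\mu}\int_{T_i}\min(\tilde a,r_i^\b)|\grad u|^2\,,\qquad\frac{\ell^{-1}\!\int q_i^2+o(1)}{gs_i^{2+b}\,\ell R^\mu}\int_{T_i}w_i|\grad u|^2\,.
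$$
The last two terms only involve discs on which $\tilde a\ge r_i^\b$. By the classical Poincar\'e inequality on these discs, their squares are
$$
\lesssim\ell^{-1}(\log\ell)^2R^{-\b}\int_{T_i}\min(\tilde a,\ell^\b)|\grad u|^2=o(N)E_\ell(u;T_i)\,,
$$
because $\b>\mu$. With \eqref{Split}, we obtain
$$
X_i^2\le(\cG_i+o(1))NE_\ell(u;T_i)\,,\qquad\cG_i:=\frac1\ell\int\Big(\frac{q_i^2}{gs_i^{2+b}}+\frac{\zeta_i^2p_i^2}{ks_i^\mu}\Big)\dd z\,.
$$
Since the $T_i$ are disjoint, $|N^{-1}\sum X_i|^2\le N^{-1}\sum\cG_i+o(n)$. This is at most $\cG_k(q,\zeta)+o(n)$ by Lemma \ref{L-Equi} (a). As $\de$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Step 4}

We claim that $\Low(k)$ implies $\Low(\Cp(k))$.

Consider a sequence of cylinders with $r\to\infty$, and of functions $u$ and $\Phi$ as in the definition of $\Low$. We may assume that $\Phi\to\Phi_\infty$ in $C_c^\infty(\bR)$, and that $E_r(u;T)=1$. Use coordinates $(y,z)\in\bR^2\times\bR$ with $L$ as the $z$ axis. Set $H:=r^{\th-1}$ and
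$$
v(y):=H^{-1/2}\int\Phi(z/H)\big(u(ry,rz)-\cM_{\bar r}u(rz)\big)\dd z\,.
$$
We must show that the mean $v_0$ of $v$ on $\{|y|<1/2\}$ satisfies
\be\label{Goal}
\limsup\,v_0^2\Cp(k)\le\int\Phi_\infty^2\,.
\ee

For $\frac12\le t\le\log r$, and for discs $\Delta$ of radius $t$ with bounded overlap in $\{|y|<2\log r\}$, Lemma \ref{L-Poinc} gives
$$
\sum_\Delta\int_\Delta|v-v_\Delta|^2\lesssim t^\a\,,
$$
where $v_\Delta$ is the mean of $v$ on $\Delta$. The mean of $v$ on $\{|y|<\log r\}$ is $0$. By dyadic summation, its mean on $\{|y|<t\}$ is therefore $O(t^{-\mu/2})$. Along a subsequence, $v$ converges weakly in $L^2_{loc}(\bR^2)$ to some $v_\infty$. The limit satisfies the inequality above on the whole plane, and its mean on any disc of radius $t$ is $O(t^{-\mu/2})$. Taking $t$ large, we deduce from Chebyshev's inequality that each set $\{|v_\infty|>\de\}$ has finite measure.

For fixed $\de>0$ and large $r$, one has $\tilde a(ry,rz)\ge r^\b$ whenever $|y|<1-\de$. Hence $\int_{|y|<1-\de}|\grad v|^2\lesssim r^{\mu-\b}$, and $v_\infty$ is constant on $\bD$.

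Let $q_0\in C_c^\infty(\bR^2\times\Sigma)$ vanish near $e=\pm e_3$. Assume first that $q_0$ is even in the third component of $e$. Apply Lemma \ref{L-Flux} with $\ell=r$, with $q=\Phi(z/H)q_0$, so that $n=O(H)$, and with a function $\zeta(y)$ equal to $1$ outside a compact subset of the open unit disc. The term containing $\Phi'$ disappears from $\int e\cdot\grad q\dd m$ by symmetry, and contributes $o(H)$ to $\cG_k$. Subtracting $\cM_{\bar r}u$ from $u$ has no effect, since $\int e\cdot\grad q_0\dd y=0$. Dividing by $H$ and passing to the limit, we find that
$$
\Big|\iint v_\infty\,e\cdot\grad q_0\dd m\dd y\Big|^2\le\cG_k(q_0,\zeta)\int\Phi_\infty^2\,.
$$
This remains true without the symmetry assumption, since symmetrizing $q_0$ preserves the left hand side and does not increase $\cG_k$. Let $\zeta$ decrease to $\indc_{\bR^2\setminus\bD}$. Then Lemma \ref{L-Cap} (c) gives \eqref{Goal}, and the claim is proved.

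By Lemma \ref{L-Cap} (a), $\Low(k)$ holds for all $k<k_*$. Hence $\Low(k_*)$ holds.

\subsection{Step 5}

We turn to upper bounds, which we prove in expectation. The difficulty is that a cutoff function around a cylinder is short-circuited by the thinner cylinders crossing it. These need cutoffs of their own, and so on.

Write $a:=D^b$ and $a_Z:=(r-\dist(\cdot,L))_+^b$. Adding $Z$ to $\cP$ changes $a$ into $\max(a,a_Z)$. One has
\be\label{Mean}
a\le C+\sum_{Z\in\cP}a_Z\,,\qquad\bE\sum_{r_i\le t}a_{Z_i}(x)\lesssim t^{b-\g}\,.
\ee
For fixed $M$ and $t\ge r\ge1$, the probability that a cylinder of radius at least $r/2$ comes within distance $Mr$ of a given segment of length $t$ is
\be\label{Hit}
\lesssim\int_{r/2}^\infty(t+r')r'\,{r'}^{-3-\g}\dd r'\lesssim tr^{-1-\g}\,.
\ee
We use Mecke's formula (Theorem 4.1 in \cite{LP}): for $F\ge0$,
$$
\bE\sum_{Z\in\cP}F(Z,\cP\setminus\{Z\})=\int_1^\infty\!\!\int\bE F((L,r),\cP)\dd L\,r^{-3-\g}\dd r\,.
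$$

We treat two geometries together. The set $Y_M$ is either the tube of radius $M\ell$ around a fixed line, or the ball $B(0,M\ell)$. For a random function $h\ge0$, we denote by $\bI[h]$ its expected integral over a slab of unit thickness orthogonal to the line in the first case, and $\ell^{-1}\bE\int h$ in the second. In the first case, $h$ will always be stationary along the line.

A \emph{collar} is a measurable rule, commuting with translations, which assigns to a cylinder $Z=(L,r)$ and a configuration $\cP$ a locally Lipschitz function $\chi:\bR^3\to[0,1]$ equal to $1$ on $Z$. Here $Z$ is not part of $\cP$. Let $\cO(Z,M)$ be the set of points within distance $Mr$ of $L$ which lie in a cylinder of $\cP$ of radius at least $r/2$.

\begin{Lem}\label{L-Crude}
There are a constant $K$ and collars $\chi_{Z,\tau}$, defined for $\tau\ge r\ge1$, such that, with $\bI$ relative to the axis of $Z$,
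$$
\Gamma(r,\tau):=\bI\Big[\indc_{\cO(Z,2)^c}\Big(a|\grad\chi_{Z,\tau}|^2+\Big(\frac a{\tau^2}+\frac1{r^\a}\Big)\chi_{Z,\tau}^2\Big)\Big]\le Kr^\mu\Big(1+\frac{r^{\th-\eta}}\tau\Big)\,.
$$
\end{Lem}

We first describe a construction, used both in the proof and in Step 6. It assumes the lemma for radii $r<\ell/2$. The implicit constants in it do not depend on $K$.

\smallskip
\noindent
\textit{Caps.} Fix $Z=(L,r)$ with $r<\ell/2$, a point $x_0\in L$ and a length $0<\Lambda\le r^\th$. Let $\tau$ be the largest number of the form $2^j\ell$, with $j\ge0$, such that $\tau\le\Lambda$ and $B(x_0,2\tau)$ does not meet $\cO(Z,2)$. Define the cap
$$
\xi:=\vartheta((\cdot-x_0)/\tau)\,\chi_{Z,\tau}\,.
$$
If there is no such number, set $\xi:=0$ and $\tau:=\ell$. We claim that
\be\label{CapCost}
\begin{aligned}
\bE\int\Big(\max(a,a_Z)\Big(|\grad\xi|^2+\frac{\xi^2}{\Lambda^2}\Big)+\frac{\xi^2}{r^\a}+\frac{a_Z}{\ell^2}\indc_{B(x_0,\ell)\cap\{\xi<1\}}\Big)&
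\\
\lesssim\mathfrak c(r):=\frac{r^{2+b}}\Lambda+Kr^\mu\Lambda+Kr^{\mu+\th-\eta/2}&\,.
\end{aligned}
\ee
Indeed, since $\chi_{Z,\tau}=1$ on $Z$, the terms containing $a_Z$ are $\lesssim r^{2+b}/\tau$ in both cases. If $\tau\le\Lambda/2$, then $\cO(Z,2)$ meets $B(x_0,4\tau)$. By \eqref{Hit},
$$
\bE(1/\tau)\lesssim1/\Lambda+r^{-1-\g}\log(2+r)\,,
$$
and $1+b-\g=\mu+\th-2\eta$. The remaining terms are $\lesssim\sum\tau\Gamma(r,\tau)$, where the sum runs over the numbers $2^j\ell\le\Lambda$. This proves \eqref{CapCost}.

Now fix $Y_M$, a threshold $r_1$, and a function $\Lambda(r)\le r^\th$. On the axis of each $Z\in\cP$ with $r_1\le r<\ell/2$, mark points with spacing $\ell$, starting from the point closest to the axis or to the center of $Y_M$. Keep the marks which lie in $Y_{M+1}$. The balls of radius $\ell$ around them cover $Z\cap Y_M$. At each mark, build the cap $\xi$ of $Z$ in the configuration $\cP\setminus\{Z\}$. Let $\Xi$ be the maximum of this locally finite family of caps. The mean length of axes per unit volume is $r^{-3-\g}\dd r$. Therefore Mecke's formula, together with stationarity in the case of a tube, gives
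\be\label{XiCost}
\begin{aligned}
\bI\Big[\sum_\xi\Big(a|\grad\xi|^2+\frac{a\xi^2}{\Lambda^2}+\frac{\xi^2}{r^\a}\Big)+\frac{\indc_{Y_M\cap\{\Xi<1\}}}{\ell^2}\sum_{r_1\le r_i<\ell/2}a_{Z_i}\Big]&
\\
\le C_M\,\ell\int_{r_1}^{\ell/2}\mathfrak c(r)r^{-3-\g}\dd r&\,.
\end{aligned}
\ee

\begin{proof}[Proof of Lemma \ref{L-Crude}]
Call $\ell$ the radius of $Z$, and let $\chi_0:=\vartheta(y/\ell)$, where $y$ is the coordinate transverse to the axis. For $\ell\le\ell_*$, take $\chi_{Z,\tau}=\chi_0$. By \eqref{Mean}, the estimate holds if $K$ is large enough in terms of $\ell_*$.

For $\ell>\ell_*$ we use induction on dyadic ranges of radii. Build $\Xi$ for the tube $Y_2$ around the axis of $Z$, with $r_1=R$ and $\Lambda(r)=\min(\tau,r^\th/\sqrt K)$. Set $\chi_{Z,\tau}:=\max(\chi_0,\Xi)$. The function $\chi_0$ only contributes on $Y_2\cap\{\Xi<1\}$. There, cylinders of radius less than $R$ cost $O(R^{b-\g})=O(\ell^\mu)$, and those of radius at least $\ell/2$ are excluded from $\Gamma$. The term $\chi_0^2/\ell^\a$ also costs $O(\ell^\mu)$. Everything else is bounded by \eqref{XiCost}, with
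$$
\mathfrak c(r)\lesssim r^{2+b}/\tau+(\sqrt K+KR^{-\eta/2})r^{\mu+\th}\,.
$$
Since $\mu+\th-2-\g=\th(1-\a)<0$, we arrive at
$$
\Gamma(\ell,\tau)\le C\ell^\mu\big(\sqrt K+KR^{-\eta/2}+\ell^{\th-2\eta}/\tau\big)\,,
$$
with $C$ independent of $K\ge1$. Choose $\ell_*$ so that $CR^{-\eta/2}\le\frac12$ for $\ell>\ell_*$, and then $K$ large.
\end{proof}

\subsection{Step 6}

We say that $\Up(k)$ holds if, for each $\de>0$, there is $M\ge2$ with the following property. Cylinders of large enough radius $r$ have a collar $\chi$, vanishing at distance more than $3r^\th$ from the axis $L$, such that
$$
\begin{gathered}
\bI\big[\indc_{\cO(Z,M)^c}\,a|\grad\chi|^2\big]\le(k+\de)r^\mu\,,
\\
\bI\big[\indc_{\cO(Z,M)^c}\big(\indc_{\dist(\cdot,L)>Mr}\,a|\grad\chi|^2+r^{-2\th}a\chi^2+r^{-\th\a}\chi^2\big)\big]\le\de r^\mu\,.
\end{gathered}
$$

\begin{Lem}\label{L-Up}
(a) $\Up(k)$ holds for some $k$, and $\Up(k)$ implies $\Up(\Cp(k))$. Hence $\Up(k_*)$ holds.

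\noindent
(b) For $u\in C_c^\infty(\bR^3)$ and $\de>0$, there are events $\mathcal A_\ell$ with probability tending to $1$, and compactly supported Lipschitz random functions $w_\ell$, such that, for large $\ell$,
$$
\ell^{\a-3}\,\bE\,\indc_{\mathcal A_\ell}\!\int a|\grad w_\ell|^2\le\cF_{k_*}(u)+\de\,,\qquad\bE\|w_\ell(\ell\,\cdot)-u\|^2_{L^2}\le\de\,.
$$
\end{Lem}

\begin{proof}
Assume $\Up(k)$, and let $u\in C_c^\infty(\bR^d)$. For (a), we take $d=2$ and $u=1$ near $\bD$, and the sets $Y_M$ are tubes around a cylinder $Z$ of radius $\ell$. For (b), we take $d=3$, and the sets $Y_M$ are balls. Let $Y_{M_0}$ contain the support of $u(\cdot/\ell)$.

\smallskip
\noindent
\textit{Thick cylinders.} Fix a large $S$. Build $\Xi$ for $Y_{M_0}$, with $r_1=SR$ and $\Lambda(r)=r^\th$. The right hand side of \eqref{XiCost} is at most
\be\label{Thick}
C_{M_0}S^{\th(1-\a)}\ell^\mu\,.
\ee

\smallskip
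\noindent
\textit{Cylinders of radius comparable to $R$.} Let $\de_1>0$. If $S$ is large enough, there are finitely many disjoint Borel sets $\Sigma_j\subset[1/S,S)\times\bS^2$, and functions $V_j$ admissible in the definition of $\cF_k$, such that
$$
\begin{aligned}
\cF^\sharp:=&\sum_j\int_{\Sigma_j}\int\left(gs^{2+b}|e\cdot\grad(u+V_j)|^2+ks^\mu V_j^2\right)\dd x\dd m
\\
&+\|\grad u\|^2_{L^2}\int_{\{s<S\}\setminus\bigcup\Sigma_j}gs^{2+b}\dd m\le\cF_k(u)+\de_1\,.
\end{aligned}
$$
This follows by dominated convergence, using a countable dense set of functions $V$. For $d=2$, we can require the $\Sigma_j$ to avoid a neighborhood of $e=\pm e_3$. From now on, $u$ and $V_j$ stand for $u(\cdot/\ell)$ and $V_j(\cdot/\ell)$. Choose $M_1>M_0$ so that their supports lie in $Y_{M_1-1}$, and put $Y:=Y_{M_1}$.

Apply $\Up(k)$ with a tolerance $\de_2$, and let $M$ be the corresponding radius. Consider the cylinders $Z_i\in\cP$ whose axis meets $Y_{2M_1}$ and for which $(s_i,e_i)$ lies in some $\Sigma_j$; write $j=j(i)$. Call such a cylinder \emph{free} if no other cylinder of radius at least $R/2S$ comes within distance $2MSR$ of $L_i\cap Y_{3M_1}$. By \eqref{Hit}, it fails to be free with probability $O(R^{-2\eta})$.

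For $Z_i$ free, let $\chi_i$ be its collar in $\cP\setminus\{Z_i\}$. Let $\pi_i$ be the orthogonal projection on $L_i$, let $T_i$ be the tube of radius $Mr_i$ around $L_i$, and set $U_i:=u+V_{j(i)}$. Within $Y$, the tubes $T_i$ are disjoint and the sets $\cO(Z_i,M)$ are empty. With $i$ running over free cylinders, define
$$
w:=u+\sum_jV_j\max_{j(i)=j}\chi_i+\sum_i(U_i\circ\pi_i-U_i)\,\vartheta\Big(\frac{x-\pi_ix}{r_i}\Big)\,.
$$
This function is supported in $Y$, and equals $1$ on $Z$ if $d=2$. The last sum is $O(R/\ell)$ and has gradient $O(1/\ell)$; it removes the transverse gradient of $U_i$ inside $Z_i$. Thus $|\grad w|\le G+G'$ a.e., where
$$
\begin{aligned}
G^2&:=\sum_i\big(\indc_{Z_i}|e_i\cdot\grad U_i|^2\circ\pi_i+\indc_{T_i\setminus Z_i}V_{j(i)}^2|\grad\chi_i|^2\big)+\indc_{(\bigcup T_i)^c}|\grad u|^2\,,
\\
{G'}^2&:=C\,\indc_Y\sum_i\big(\indc_{T_i\setminus Z_i}\ell^{-2}+\indc_{T_i^c}(|\grad\chi_i|^2+\ell^{-2}\chi_i^2)\big)\,,
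\end{aligned}
$$
and $C$ does not depend on $\de_2$.

We estimate these terms by Mecke's formula, using $NR^\mu=\ell^\mu$. Outside $Z_i$, the conductivity is that of $\cP\setminus\{Z_i\}$. The set $Y\cap\{\chi_i>0\}$ has diameter $O(\ell)$. On $T_i\cap Y$, the cylinders other than $Z_i$ have radius less than $R$, so that their mean contribution to $a$ is $O(R^{b-\g})=o(R^b)$. The second inequality in $\Up(k)$ therefore gives
\be\label{Rest}
\bI[a{G'}^2]\le(C\de_2+o(1))\ell^\mu\,,\qquad\bI[|w-u|^2]\le(C\de_2+o(1))\ell^2\,.
\ee
In $aG^2$, the term on $Z_i$ produces the axial part of $\cF^\sharp$, because $a_{Z_i}$ has integral $gr_i^{2+b}$ on each cross section. The term on $T_i\setminus Z_i$ produces the exchange part, with $k+\de_2$ in place of $k$. Indeed, $\chi_i$ is stationary along $L_i$, and $V_{j(i)}$ varies by $o(1)$ across $T_i$. In the last term we use \eqref{Mean}. Free cylinders do not contribute, and non-free ones contribute $o(\ell^\mu)$. The other cylinders with $s_i<S$ produce the last part of $\cF^\sharp$. Those with $SR\le r_i<\ell/2$ are controlled on $\{\Xi<1\}$ by \eqref{XiCost} and \eqref{Thick}. Let $\cO$ be the part of $Y$ covered by cylinders of $\cP$ of radius at least $\ell/2$. We have shown that
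\be\label{MainUp}
\bI[\indc_{\cO^c\cap\{\Xi<1\}}aG^2]\le\big(\cF^\sharp+C_uS^{\th(1-\a)}+C\de_2+o(1)\big)\ell^\mu\,.
\ee
We choose $\de_1$ small, then $S$ large, and finally $\de_2$ small.

\smallskip
\noindent
\textit{Proof of (a).} Set $\chi:=\max(\min(w,1),\Xi)$. Then
$$
|\grad\chi|\le\indc_{\{\Xi<1\}}|\grad w|+|\grad\Xi|\,.
$$
By \eqref{Thick}, \eqref{Rest} and \eqref{MainUp}, the first inequality in $\Up(\cF_k(u))$ holds. The support condition is clear.

For the second inequality, the mass terms due to $\min(w,1)_+\le\indc_Y$ are $O(\ell^{\mu-\g})$ by \eqref{Mean}. Split the caps at the radius $S'R$, with $S'\ge S$. By \eqref{XiCost}, the thicker ones contribute $O({S'}^{\th(1-\a)}\ell^\mu)$. The thinner ones are supported in a tube $Y_{M'}$, with $M'\ge M_1$ independent of $\ell$. For them $\ell^{-2\th}=o(\Lambda^{-2})$ and $\ell^{-\th\a}=o(r^{-\a})$, so that their mass terms are $o(\ell^\mu)$. Taking $S'$ large proves $\Up(\cF_k(u))$, with radius $M'$. Minimizing over $u$ gives $\Up(\Cp(k))$.

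To start the iteration, use the same argument with $S=2$, no sets $\Sigma_j$, and $w=u$. It needs only Lemma \ref{L-Crude}, and proves $\Up(k)$ for some finite $k$. Lemma \ref{L-Cap} (a) then gives $\Up(k_*)$.

\smallskip
\noindent
\textit{Proof of (b).} Take $k=k_*$ and $\mathcal A_\ell:=\{\cO=\varnothing\}$, which has probability $1-O(\ell^{-\g})$. Truncate $w$ at the levels $\pm\|u\|_{L^\infty}$, and let $w_\ell$ be the product of the result with $1-\Xi$. The energy is estimated as in (a). The $L^2$ bound follows from \eqref{Rest} and from the estimate $\bI[\Xi^2]\lesssim S^{\th(1-\a)}\ell^2$, which is contained in \eqref{XiCost}.
\end{proof}

\subsection{Step 7}

We now prove statement (a) of the theorem. Set $\ell:=1/\eps$ and $\lambda:=\ell^{-\a}$. Let $f$ and $f^-$ be the even and odd parts in $\om$ of $F_\eps(\cdot/\ell,\om)$. The equation gives
$$
f^-=-(\lambda+\si\cL)^{-1}\om\cdot\grad f\,.
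$$
Eliminating $f^-$ leads to the even-parity variational principle \cite{Vl}. Among even functions such that $f$ and $\om\cdot\grad f$ belong to $L^2$, the function $f$ minimizes
$$
\cJ_\ell(f):=\ell^{\a-3}\int\cH(f)\dd x+\int\la|f(\ell\,\cdot)-Q|^2\ra\dd x\,,
$$
where
$$
\cH(f):=\la(\om\cdot\grad f)(\lambda+\si\cL)^{-1}(\om\cdot\grad f)+\si f\cL f\ra\,.
$$
Let $J_\ell$ be the minimum. Let $J$ be the minimum of $\kappa\|(-\Delta)^{\a/4}v\|_{L^2}^2+\|v-Q\|_{L^2}^2$, which is attained only at $v_Q:=(1+\kappa(-\Delta)^{\a/2})^{-1}Q$.

\smallskip
\noindent
\textit{Upper bound.} One always has $J_\ell\le\|Q\|_{L^2}^2$. If $w$ does not depend on $\om$, then $\cH(w)\le a|\grad w|^2/3\nu$. By Lemma \ref{L-Up} (b), formula \eqref{Ck} and density,
\be\label{Limsup}
\limsup_{\ell\to\infty}\bE J_\ell\le J\,.
\ee

\smallskip
\noindent
\textit{Reduction to a conduction problem.} Set
$$
j:=3\la\om\,\om\cdot\grad f\ra\,,\qquad\Theta:=3\la\om\otimes\om\,(f-\la f\ra)\ra\,,
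$$
so that $\grad\la f\ra=j-\Div\Theta$. Write $B_t:=B(0,t)$. On $B_{2M\ell}$ one has $D\lesssim\ell$, so that $\lambda=o(\si)$. The orthogonal projection of $\om\cdot\grad f$ on linear functions of $\om$ is $j\cdot\om$. Hence, for some $c_1>0$, one has on this ball
\be\label{KinLow}
D^b|j|^2+c_1D^{-b}|\Theta|^2\le(3\nu+o(1))\cH(f)\,.
\ee

Let $\varkappa:=D^{-(1-b)/2}$ and $h:=c_2\varkappa D$, with $c_2$ so small that $h\le D/8$ and $|\grad h|\le1/8$. The quantities $|\grad h|$, $h/D$ and $D^b/h$ are all $O(\varkappa)$. Define
$$
u(x):=\int\la f\ra(X_y)\psi(y)\dd y\,,\qquad X_y:=x+h(x)y\,.
$$
Differentiate in $x$, and integrate by parts in $y$ the term containing $\Div\Theta$. Since $D(x)/D(X_y)\le1+C\varkappa$, we get
$$
D^{b/2}|\grad u|\le(1+C\varkappa)\int(D^{b/2}|j|)(X_y)\psi\dd y+C\varkappa\int_{|y|<1}(D^{-b/2}|\Theta|)(X_y)\dd y\,.
$$
The map $x\mapsto X_y$ is bi-Lipschitz, with Jacobian at least $1/(1+C\varkappa)$. Squaring and integrating, we find a constant $C_0$ such that $\tilde a:=D^b/(1+C_0\varkappa)$ satisfies
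\be\label{Red1}
\int_{B_{M\ell}}\tilde a|\grad u|^2\le(3\nu+o(1))\int_{B_{2M\ell}}\cH(f)\,.
\ee
This function $\tilde a$ has the properties \eqref{Atilde}.

On a ball of radius $t$, Ne\v{c}as' inequality (see chapter IV in \cite{BF}) bounds the $L^2$ distance from $\la f\ra$ to its mean by $C(t\|j\|_{L^2}+\|\Theta\|_{L^2})$. Apply it on the balls $B(x,3h(x))$, for a covering by balls $B(x,h(x))$ with bounded overlap. Since $h^2D^{-b}\lesssim D\lesssim\ell$, this gives
\be\label{Red2}
\int_{B_{M\ell}}\la|f-u|^2\ra\lesssim\ell\int_{B_{2M\ell}}\cH(f)\lesssim\ell^{4-\a}=o(\ell^3)\,.
\ee

\smallskip
\noindent
\textit{Lower bound.} Fix a medium as in Step 3, and a sequence $\ell\to\infty$. After extraction, $f(\ell\,\cdot)$ converges weakly in $L^2$ to some $v$, and $\ell^{\a-3}\int_{B_{M\ell}}\cH(f)$ converges for each integer $M$. Call $\cE$ the supremum of these limits. By \eqref{Red2}, $v$ does not depend on $\om$, and $u(\ell\,\cdot)\to v$ weakly in $L^2_{loc}$.

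Apply Lemma \ref{L-Flux} with $k=k_*$, with $\zeta=1$ and with a fixed $q\in C_c^\infty(\bR^3\times\Sigma)$. By \eqref{Red1} and Lemma \ref{L-Cap} (b), one has $\kappa\|(-\Delta)^{\a/4}v\|_{L^2}^2\le\cE$. Consequently
\be\label{Liminf}
\liminf J_\ell\ge\cE+\|v-Q\|^2_{L^2}\ge J\,.
\ee

Since $J_\ell$ is bounded, \eqref{Limsup} and \eqref{Liminf} imply that $J_\ell\to J$ in probability. Each sequence of scales therefore has a subsequence along which this convergence is almost sure. There, both inequalities in \eqref{Liminf} are equalities. It follows that $v=v_Q$, that $f(\ell\,\cdot)\to v_Q$ strongly, and that
$$
\lim_{M\to\infty}\limsup_{\ell\to\infty}\ell^{\a-3}\int_{|x|>M\ell}\cH(f)=0\,.
$$
Finally, the spectral gap of $\cL$ gives
$$
\int\la|f^-(\ell\,\cdot)|^2\ra\le\ell^{\a-3}\int\frac\lambda{\lambda+c\si}\cH(f)\,,
$$
which tends to $0$ because $\lambda=o(\si)$ on each $B_{M\ell}$. This proves statement (a).

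\subsection{Step 8}

Take any sequence $\eps\to0$. By (a), there is a subsequence along which, almost surely, the resolvents converge for all $Q$ in a countable dense subset of $L^2(\bR^3)$. Since they are contractions, they converge for all $Q$. Thus each element $v_Q$ of the domain of $-\kappa(-\Delta)^{\a/2}$ is the limit of elements $F_\eps$ of the domain of the generator of \eqref{Scaled}, and the images $F_\eps-Q$ converge to the image $v_Q-Q$. By the Trotter--Kurtz theorem (Theorem 6.1 in chapter 1 of \cite{EK}), the contraction semigroups converge strongly on $L^2(\bR^3)$, uniformly on bounded time intervals. This proves statement (b).

If $D(0)\ge2t^{1/b}$ and $t\ge1$, then $\int_0^t\si(z\om)\dd z\le1$. This event has probability at least $ct^{-\g/b}$. Conversely, the integral is always at least $t(D(0)+t)^{-b}$. Splitting according to the dyadic size of $D(0)/t^{1/b}$ gives
$$
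\bE\exp\big(-t(D(0)+t)^{-b}\big)\lesssim e^{-t^{1-b}/2}+t^{-\g/b}\sum_{j\ge0}2^{j\g}e^{-c2^{jb}}\lesssim t^{-\g/b}\,.
$$
Lastly, at $X=1+\g/b$, the polynomial $X(X+b-2)-2\g$ takes the negative value $(1-\g/b)(b-1-\g/b)$. Hence $\a>1+\g/b$. This proves statement (c), and completes the proof of Theorem \ref{T-Main}.

\section{Open Problems}

The following questions are not settled by our argument.

\smallskip
\noindent
(a) Does Theorem \ref{T-Main} hold for empty cylinders, with $\si=0$ inside? One expects \eqref{Alpha} with $b=1$. The mean free path is then comparable to the radius, so that the axial conductance depends on the reflection law of a wall which is itself a random medium.

\smallskip
\noindent
(b) Is the convergence almost sure? Our lower bounds are, but our upper bounds hold in expectation only. What is the rate? Reaching the scale $1/\eps$ takes about $\log|\log\eps|$ iterations of the map $\Cp$, which suggests a negative power of $|\log\eps|$.

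\smallskip
\noindent
(c) Can a stationary ergodic medium in the plane have a fractional diffusion limit? Our proof uses the fact that cylinders of comparable radius seldom meet over the distance along which they carry radiation. This fails for strips.

\smallskip
\noindent
(d) What happens when this medium fills a half-space bounded by the Lambert wall of \cite{BGM}? Since traces of functions in $H^{\a/2}$ belong to $H^{(\a-1)/2}$, one may expect a boundary equation of order $\a-1$, in place of the order $1$ found there.

\end{document}
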